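\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\E}{\mathsf{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dg}{\mathrm{d}}

\begin{document}

\title{Negative Dip of the Binder Parameter of Short-Range Heisenberg Spin-Glass Models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give rigorous results on the Binder parameter $g(L,T)$ of the nine-component overlap in nearest-neighbor Heisenberg spin glasses with a random anisotropy, in four and in any other dimension $d\ge2$. For a strong anisotropy of general tensor form, we prove that eight of the nine components have a susceptibility bounded uniformly in temperature and size. Consequently, $g$ is asymptotically $9g_\dg-8$ wherever the spin-glass susceptibility diverges, $g_\dg$ being the Binder parameter of the diagonal overlap. If the susceptibility diverges from the paramagnetic side, $g$ falls to $-8$ or below before any order appears. In a diluted model, $g$ tends exactly to $-8$ although the Gibbs state is unique. For the $\pm J$ model with a pseudo-dipolar anisotropy of any nonzero strength, $g$ is strictly negative throughout the paramagnetic phase. A steep negative dip is therefore no evidence of one-step replica symmetry breaking.
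\end{abstract}

\maketitle

The Binder parameter $g(L,T)$ of Heisenberg spin-glass (SG) models has long been difficult to interpret. Shirakura and Matsubara \cite{SM} simulated the $\pm J$ model in four dimensions ($d=4$) for $L\le9$. They found that the curves for different $L$ fail to cross, and that a strong random anisotropy produces a negative dip near the transition temperature $T_{\rm SG}$ which deepens with $L$. Since a similar dip occurs in the infinite-range Potts glass \cite{HK}, they proposed a state with one-step replica symmetry breaking (RSB) below $T_{\rm SG}$. The unusual behavior of $g$ has also been much discussed for the isotropic model \cite{IK,LY,VK}. Matsubara \emph{et al.} \cite{MSET} then observed in $d=3$ that the dip disappears when only the trace of the overlap is used, and suggested that it comes from the choice of the order parameter. This agrees with the expectation that a random anisotropy leads to the Ising SG universality class \cite{BM,BMY}, for which Baity-Jesi \emph{et al.} \cite{BJ} gave strong numerical support.

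These conclusions rest on simulations and on renormalization-group arguments. To our knowledge, it has not been proved for a nearest-neighbor model that the anisotropy leaves a single critical component of the overlap, nor has the depth of the dip been derived. Thus the question remains \emph{whether the dip must occur, how deep it is, and whether it tells us anything about RSB.}

In this paper, we answer this question for a class of strongly anisotropic models. We prove that the traceless part of the overlap is of order $N^{-1/2}$ at all temperatures, where $N$ is the number of spins. No assumption on the ordered phase is needed. It follows that a diverging paramagnetic susceptibility forces a dip of depth at least 8. We show that the number 8 is sharp, using a model that has no phase transition at $T>0$. For the model of Ref.~\cite{SM} itself we obtain a weaker result, which holds for every nonzero anisotropy: $g$ is strictly negative in the whole paramagnetic phase, where it is usually taken to vanish.

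We consider unit spins $\bm S_i\in\mathbb R^3$ on a hypercubic lattice of fixed shape and linear size $L$ in $d\ge2$, with periodic or skew boundary conditions. The lattice is thus a quotient of $\mathbb Z^d$, and $|j|$ denotes the graph distance from the origin to the site $j$. The Hamiltonian is
\begin{equation}
H=-\sum_{\langle ij\rangle}\bm S_i\cdot K_{ij}\bm S_j ,
\end{equation}
where $K_{ji}=K_{ij}^{\mathsf T}$, and the real $3\times3$ matrices $K_{ij}$ on the positively oriented bonds are independent with a common distribution $\mu$. We have three examples in mind. In each of them $J_{ij}=\pm J$ with equal probabilities, independently of the anisotropy, and $I$ is the unit matrix.

\emph{Model 1:} $K_{ij}=J_{ij}I+D_{ij}$, where $D_{ij}$ is symmetric with zero diagonal, and its three free entries are independent and uniform on $[-D,D]$. This is the pseudo-dipolar model of Ref.~\cite{SM}.

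\emph{Model 2:} $K_{ij}=J_{ij}I+D\Gamma_{ij}$, where $\Gamma_{ij}$ has nine independent standard Gaussian entries. It contains both pseudo-dipolar and Dzyaloshinskii--Moriya terms.

\emph{Model 3:} $K_{ij}=J_{ij}R_{ij}$, where $R_{ij}\in SO(3)$ has a density proportional to $\exp(\tr R/\epsilon^2)$ with respect to the Haar measure. This is the form of the exchange with spin-orbit coupling \cite{SEA}, and small $\epsilon$ means weak anisotropy.

We write $\langle\cdots\rangle$ for the thermal average, $[\cdots]$ for the bond average, and $\E=[\langle\cdots\rangle]$. For a matrix $B$, let $|B|^2$ be the sum of the squares of its entries. For a $3\times3$ matrix we put $B^\perp=B-\frac13(\tr B)I$, so that $|B|^2=\frac13(\tr B)^2+|B^\perp|^2$. For two replicas $\{\bm S_i\}$ and $\{\tilde{\bm S}_i\}$ we define
\begin{equation}
x_i=\bm S_i\tilde{\bm S}_i^{\mathsf T},\qquad t_i=\tr x_i,\qquad X=\sum_i x_i .
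\end{equation}
Note that $|x_i|=1$. The overlap tensor is $X/N$, and the overlap used in Ref.~\cite{SM} is $Q=|X|/(\sqrt3N)$. The SG susceptibility and the Binder parameter of that work are
\begin{equation}
\chi=\frac{\E|X|^2}{N},\qquad g=\frac{11-9U}{2},\qquad U=\frac{\E|X|^4}{(\E|X|^2)^2}.
\end{equation}
For the diagonal overlap $q_\dg=\tr X/N$ we put
\begin{equation}
\chi_\dg=\frac N3\,\E q_\dg^2,\qquad g_\dg=\frac{3-U_\dg}{2},\qquad U_\dg=\frac{\E q_\dg^4}{(\E q_\dg^2)^2}.
\end{equation}
In terms of the correlation matrix $C_j=\langle\bm S_0\bm S_j^{\mathsf T}\rangle$, we have $\E\,t_0t_j=[|C_j|^2]$ and
\begin{equation}
\chi=\sum_j[(\tr C_j)^2]\ge1,\qquad \chi_\dg=\frac13\sum_j[|C_j|^2].
\end{equation}
The anisotropy of the correlations is measured by
\begin{equation}
W=\sum_j[|C_j^\perp|^2],\qquad
\Delta=\frac{3W}{8\chi}=\frac18\Big(\frac{9\chi_\dg}{\chi}-1\Big).
\label{Delta}
\end{equation}
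Since $W\ge0$ and $\chi_\dg\le\chi$, we have $0\le\Delta\le1$.

We use the following standard facts on independent bond percolation on $\mathbb Z^d$ \cite{Grimmett}. The threshold satisfies $p_c\ge1/(2d-1)$. The mean size $m_\eta$ of the cluster of the origin at bond density $\eta$ is finite for $\eta<p_c$ and infinite at $\eta=p_c$. The second moment of this size is at most $m_\eta^3$, by the tree-graph inequality. The upper bounds $m_\eta$ and $m_\eta^3$ remain valid on our finite lattices \cite{Note1}.

We call the anisotropy \emph{strong} if $\mu$ is invariant under $K\to RKR^{\mathsf T}$ for all $R\in SO(3)$, and
\begin{equation}
\mu=(1-\eta)\mu_0+\eta\mu_1,\qquad \eta<p_c ,
\label{strong}
\end{equation}
where $\mu_0$ and $\mu_1$ are probability distributions and $\mu_0$ is invariant under $K\to RKR'$ for all $R,R'\in SO(3)$ \cite{Note2}. We then write $m=m_\eta$. In model 2, let $\mu_0$ be the distribution of $D\Gamma$. The density of $\mu$ with respect to $\mu_0$ is $e^{-3J^2/2D^2}\cosh(J\tr K/D^2)$, so that we may take
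\begin{equation}
\eta=1-e^{-3J^2/2D^2}.
\label{eta}
\end{equation}
In $d=4$, the anisotropy of model 2 is therefore strong for $D\ge3.2J$. If each coupling is kept with probability $p$ and set to zero otherwise, $\eta$ is replaced by $p\eta$, because $K=0$ is invariant. The diluted model 2 thus satisfies the condition for \emph{every} $D>0$ when $p\le p_c$, and also when $p$ is slightly above $p_c$.

Now we state the main result.

\medskip\noindent
\textbf{(I)} \emph{If the anisotropy is strong, then for all $L$ and all $T>0$,}
\begin{equation}
\E|X^\perp|^2\le mN,\qquad \E|X^\perp|^4\le3m^3N^2 ,
\label{perp}
\end{equation}
\emph{where $m$ depends on neither $L$ nor $T$. Consequently $\chi-m\le\chi_\dg\le\chi$, and}
\begin{equation}
\left|\sqrt{\frac{11-2g}{9(3-2g_\dg)}}-1\right|\le\delta\equiv\frac{\sqrt3\,m^{3/2}}{\chi}.
\label{relation}
\end{equation}
\emph{In particular, $|g-(9g_\dg-8)|\le\frac92U_\dg\,\delta(2+\delta)$.}

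\medskip\noindent
\emph{Proof.} We combine a gauge transformation of the couplings \cite{Nishimori} with percolation, in the spirit of the impossibility proofs for group synchronization \cite{Abbe}. Generate the couplings by first marking each bond with probability $\eta$, and then drawing $K_{ij}$ from $\mu_1$ on marked bonds and from $\mu_0$ on the others. The marked bonds divide the sites into clusters $c$, isolated sites included. Let $c(i)$ be the cluster of $i$ and $|c|$ its size. Give each cluster an independent Haar-distributed rotation $R_c$, and transform
\begin{equation}
K_{ij}\to R_{c(i)}K_{ij}R_{c(j)}^{\mathsf T},\qquad
\bm S_i\to R_{c(i)}\bm S_i,\qquad
\tilde{\bm S}_i\to R_{c(i)}\tilde{\bm S}_i .
\end{equation}
The two ends of a marked bond receive the same rotation. This preserves $\mu_1$, since it preserves both $\mu$ and $\mu_0$. On an unmarked bond, any two rotations preserve $\mu_0$. The Hamiltonian and the uniform measure of the spins are unchanged. Hence the joint distribution of the marks, the couplings and the two replicas is invariant.

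It follows that $X^\perp$ has the same distribution as $\sum_cZ_c$, where
\begin{equation}
Z_c=R_c\Big(\sum_{i\in c}x_i\Big)^{\!\perp}R_c^{\mathsf T}.
\end{equation}
Fix everything except the rotations. The $Z_c$ are then independent, and their norms are constants not exceeding $|c|$. The mean of $Z_c$ is traceless and commutes with every rotation, so it is zero. Denoting the average over the rotations by a bar, we obtain
\begin{align}
\overline{\Big|\sum_cZ_c\Big|^2}&=\sum_c|Z_c|^2\le\sum_i|c(i)|,\\
\overline{\Big|\sum_cZ_c\Big|^4}&=\Big(\sum_c|Z_c|^2\Big)^2+2\sum_{c\ne c'}\overline{(Z_c\cdot Z_{c'})^2}
\le3\Big(\sum_i|c(i)|\Big)^2\le3N\sum_i|c(i)|^2 .
\end{align}
Here the dot is the scalar product of matrices as nine-component vectors, and we used $\sum_c|c|^2=\sum_i|c(i)|$. The average over the marks gives Eq.~(\ref{perp}).

Next we use $|X|^2=\frac13N^2q_\dg^2+|X^\perp|^2$. Its mean gives $\chi-m\le\chi_\dg\le\chi$. Both terms are nonnegative, so the triangle inequality for the norm $(\E(\cdots)^2)^{1/2}$ gives
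\begin{equation}
\sqrt{U_\dg}\,\chi_\dg\le\sqrt U\,\chi\le\sqrt{U_\dg}\,\chi_\dg+\sqrt3\,m^{3/2}.
\end{equation}
Since $U_\dg\ge1$, we find $1-m/\chi\le\sqrt{U/U_\dg}\le1+\delta$. This implies Eq.~(\ref{relation}), because $m\ge1$. The last statement follows from $g-(9g_\dg-8)=\frac92(U_\dg-U)$. \hfill$\square$

\medskip
Thus only the trace of the overlap can become critical or ordered. To see that a dip must occur, we also need a lower bound on the fourth moment. Let $\chi_\ell$ and $W_\ell$ be the sums defining $\chi$ and $W$ restricted to $|j|\le\ell$, and let $v$ be the number of sites of $\mathbb Z^d$ within distance $\ell$ of the origin. We call a temperature \emph{paramagnetic} if
\begin{equation}
\lim_{\ell\to\infty}\limsup_{L\to\infty}\sum_{|j|>\ell}[|C_j|^2]=0 .
\label{para}
\end{equation}
This says only that the SG correlation function is summable uniformly in the size. No rate of decay is assumed, and nothing is assumed about higher correlations.

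\medskip\noindent
\textbf{(II)} \emph{For every distribution $\mu$ and all $L$, $T$ and $\ell$,}
\begin{equation}
g\le\frac{11}2\Big(1-\frac{\chi_\ell^2}{\chi^2}\Big)-\frac98\frac{W_\ell^2}{\chi^2}+\frac{27v^3}{2N\chi^2}.
\label{finite}
\end{equation}
\emph{At every paramagnetic temperature, therefore,}
\begin{equation}
\limsup_{L\to\infty}\,(g+8\Delta^2)\le0 .
\label{gDelta}
\end{equation}

\medskip\noindent
\emph{Proof.} Since $x_i\cdot x_j=(\bm S_i\cdot\bm S_j)(\tilde{\bm S}_i\cdot\tilde{\bm S}_j)$, we have $\E|X|^4=\sum_{ijkl}w_{ijkl}$ with
\begin{equation}
w_{ijkl}=\E\,(x_i\cdot x_j)(x_k\cdot x_l)
=\big[\langle(\bm S_i\cdot\bm S_j)(\bm S_k\cdot\bm S_l)\rangle^2\big]\in[0,1].
\end{equation}
Let $n_{ij}$ be 1 if the distance between $i$ and $j$ is at most $\ell$, and 0 otherwise. Put $a_1=n_{ij}n_{kl}$, $a_2=n_{ik}n_{jl}$ and $a_3=n_{il}n_{jk}$. Then
\begin{equation}
1\ge a_1+a_2+a_3-a_1a_2-a_2a_3-a_3a_1,
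\end{equation}
and each of the last three products is nonzero for at most $Nv^3$ quadruples. In terms of the symmetric $9\times9$ matrix $Y=N^{-1}\sum_{ij}n_{ij}\,x_i\otimes x_j$,
\begin{equation}
\sum_{ijkl}(a_1+a_2+a_3)\,w_{ijkl}=N^2\,\E\big((\tr Y)^2+2|Y|^2\big).
\label{pairings}
\end{equation}
With $M_\ell=\E Y$, Jensen's inequality gives
\begin{equation}
U\chi^2\ge(\tr M_\ell)^2+2|M_\ell|^2-3v^3/N .
\label{lower}
\end{equation}

The trace of $M_\ell$ is $\chi_\ell$. Its diagonal element along the unit vector $I/\sqrt3$ is $\frac13\sum_{|j|\le\ell}[|C_j|^2]=\chi_\ell/9+W_\ell/3$. A traceless $9\times9$ matrix with a diagonal element $a$ has squared norm at least $a^2+a^2/8$. Hence $|M_\ell|^2\ge\chi_\ell^2/9+W_\ell^2/8$, and
\begin{equation}
U\chi^2\ge\tfrac{11}9\chi_\ell^2+\tfrac14W_\ell^2-3v^3/N .
\end{equation}
This is Eq.~(\ref{finite}). Both $\chi-\chi_\ell$ and $W-W_\ell$ are at most three times the sum in Eq.~(\ref{para}), while $\chi\ge1$ and $9W^2/(8\chi^2)=8\Delta^2\le8$. Letting $L\to\infty$ and then $\ell\to\infty$, we get Eq.~(\ref{gDelta}). \hfill$\square$

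\medskip
We can now determine what happens as the susceptibility grows. We write $\chi(\infty,T)=\liminf_{L\to\infty}\chi$.

\medskip\noindent
\textbf{(III)} \emph{If the anisotropy is strong, then at every paramagnetic temperature}
\begin{equation}
\limsup_{L\to\infty}g(L,T)\le-8+\frac{18m}{\chi(\infty,T)} .
\label{dip}
\end{equation}
\emph{In particular, if $\chi(\infty,T)$ diverges as $T$ decreases to $T_{\rm SG}$ through paramagnetic temperatures, then}
\begin{equation}
\limsup_{T\downarrow T_{\rm SG}}\,\limsup_{L\to\infty}g(L,T)\le-8,
\qquad
\limsup_{L\to\infty}\,\inf_Tg(L,T)\le-8 .
\label{depth}
\end{equation}

\medskip\noindent
\emph{Proof.} By (I) and Eq.~(\ref{Delta}), $\Delta\ge1-9m/(8\chi)$. Hence $-8\Delta^2\le8-16\Delta\le-8+18m/\chi$, and Eq.~(\ref{gDelta}) gives the result. \hfill$\square$

\medskip
For model 2 we can also control the low-temperature side. Let $j$ be a neighbor of the origin. The derivative of $C_j^{\alpha\beta}$ with respect to $\Gamma_{0j}^{\alpha\beta}$ is $D/T$ times the thermal variance of $S_0^\alpha S_j^\beta$, and these nine variances sum to $1-|C_j|^2$. Gaussian integration by parts therefore gives
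\begin{equation}
\frac DT\,[1-|C_j|^2]=[\Gamma_{0j}\cdot C_j]\le[|\Gamma_{0j}|]\le3 .
\end{equation}
For any three numbers in $[-1,1]$ we have $1-t_it_k\le(1-t_it_j)+(1-t_jt_k)$, as one checks at the corners of the cube. If $j$ is joined to the origin by a path of $n$ bonds, it follows that
\begin{equation}
[|C_j|^2]\ge1-3nT/D .
\label{lowT}
\end{equation}
In the diluted model, the same bound holds conditionally on the set of retained bonds, for paths in that set.

Equation (\ref{lowT}) has two consequences for the undiluted model 2 with strong anisotropy. First, if $L\to\infty$ and $TL/D\to0$, then $\E q_\dg^2\to1$. Hence $U_\dg\to1$, and $g\to1$ by (I), so the negative values do form a dip. Second, $\chi(\infty,T)\to\infty$ as $T\to0$. All sufficiently high temperatures are paramagnetic, by (IV) below. Therefore the second bound in Eq.~(\ref{depth}) can fail only if the paramagnetic phase ends at a positive temperature without a divergence of the susceptibility.

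We next show that the number 8 is sharp, and that this depth is reached without RSB. Let $\|K\|$ be the operator norm. For a bond $e$ put $p_e=1-\exp(-2\|K_e\|/T)$, and let $\theta=[p_e]$.

\medskip\noindent
\textbf{(IV)} \emph{For any distribution $\mu$, a temperature with $\theta<p_c$ is paramagnetic, and the Gibbs state is almost surely unique. The $9\times9$ matrix $M=\lim_{L\to\infty}N^{-1}\E\,X\otimes X$ exists, and}
\begin{equation}
g(\infty,T)=1-\frac{9|M|^2}{(\tr M)^2}\ge-8 .
\label{exact}
\end{equation}
\emph{For model 2 diluted to $p=p_c$, with any $D>0$, these statements hold at all $T>0$, and}
\begin{equation}
\lim_{T\to0}g(\infty,T)=-8 .
\label{eight}
\end{equation}

\medskip\noindent
\emph{Proof.} We use the random-cluster representation and the disagreement coupling, following the treatment of Ising spin glasses by Newman \cite{Newman} (see also Ref.~\cite{BergMaes}). Write
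\begin{equation}
\exp(\bm S_i\cdot K_e\bm S_j/T)=e^{-\|K_e\|/T}(1+f_e),
\end{equation}
and expand the product over the bonds. This gives a joint measure of the spins and a set of open bonds, with weight $\prod_{e\ {\rm open}}f_e$. Since $f_e\ge0$ and $f_e/(1+f_e)\le p_e$, a bond is open with probability at most $p_e$, whatever is known about the other bonds. After the average over the couplings, the open bonds are dominated by independent percolation of density $\theta$. Let $\tau_{ij}$ be the connection probability of the latter. Only a cluster of more than $\ell$ sites can reach beyond distance $\ell$, so that
\begin{equation}
\sum_j\tau_{0j}\le m_\theta,\qquad \sum_{|j|>\ell}\tau_{0j}\le m_\theta^3/\ell .
\end{equation}

Reversing the spins of one open cluster does not change the weight. Hence $[|C_j|^2]\le\tau_{0j}$, which proves Eq.~(\ref{para}). Likewise, a four-spin correlation receives contributions only from configurations in which every cluster contains an even number of the four sites. These sites are then joined in pairs by two bond-disjoint open paths. The van den Berg--Kesten inequality \cite{Grimmett} gives
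\begin{equation}
w_{ijkl}\le\tau_{ij}\tau_{kl}+\tau_{ik}\tau_{jl}+\tau_{il}\tau_{jk}.
\end{equation}
The quadruples with $a_1=a_2=a_3=0$ thus contribute at most $6N^2m_\theta^4/\ell$ to $\E|X|^4$. By Eq.~(\ref{pairings}),
\begin{equation}
U\chi^2\le\E\big((\tr Y)^2+2|Y|^2\big)+6m_\theta^4/\ell .
\label{upper}
\end{equation}

We now show that $Y$ is self-averaging at fixed $\ell$. Take the ball of radius $r>\ell$ around a site $i$, and compare the system in it with fixed outside spins to the system with a free boundary. Reveal the bonds of both systems one at a time, using a common uniform random number $u_e$ for each bond, so that $u_e>p_e$ implies that $e$ is closed in both. Start with the boundary bonds, and continue from every site reached through a bond with $u_e\le p_e$. When this stops, the sites not reached are cut off by closed bonds in both systems. Their spins then have the same distribution in both.

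The two systems can therefore be made to agree within distance $\ell$ of $i$, except with a probability $\pi_i$ that is independent of the outside spins and satisfies $[\pi_i]\le vm_\theta/(r-\ell)$. Letting $r\to\infty$ proves the uniqueness of the Gibbs state. Let $F_i$ be a two-replica function of the spins within distance $\ell$ of $i$, with $|F_i|\le1$, and let $F_i^{0}$ be its thermal average in the free ball. The coupling shows that the conditional average of $F_i$, given the outside spins, differs from $F_i^0$ by at most $4\pi_i$. Hence $\E F_i$ converges as $L\to\infty$. Moreover, for two disjoint balls,
\begin{equation}
|\langle F_iF_k\rangle-F_i^0F_k^0|\le4(\pi_i+\pi_k),
\end{equation}
and $F_i^0$ and $F_k^0$ depend on disjoint sets of couplings. The covariance of $F_i$ and $F_k$ under $\E$ thus tends to zero with their distance, uniformly in $L$. It follows that $M_\ell$ converges and $\E|Y-M_\ell|^2\to0$ as $L\to\infty$.

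The entries of $\E\,x_0\otimes x_j$ are $[C_j^{\alpha\alpha'}C_j^{\beta\beta'}]$, so its norm is at most $[|C_j|^2]$. The terms omitted from $M_\ell$ therefore have total norm at most $m_\theta^3/\ell$, and $M$ exists. Letting $L\to\infty$ and then $\ell\to\infty$ in Eqs.~(\ref{lower}) and (\ref{upper}), we obtain $U\to1+2|M|^2/(\tr M)^2$. Since $M$ is positive semidefinite, $|M|\le\tr M$, and Eq.~(\ref{exact}) follows.

Finally, consider model 2 at $p=p_c$. Here $\theta<p_c$ for every $T>0$. The anisotropy is strong, because $p_c\eta<p_c$ with $\eta$ given by Eq.~(\ref{eta}). By Eq.~(\ref{lowT}), $3\chi(\infty,T)$ is at least $1-3nT/D$ times the mean number of sites joined to the origin by at most $n$ retained bonds. As $n\to\infty$, this number tends to $m_{p_c}=\infty$. Hence $\chi(\infty,T)\to\infty$ as $T\to0$, and Eqs.~(\ref{dip}) and (\ref{exact}) give Eq.~(\ref{eight}). \hfill$\square$

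\medskip
What do these results imply at and below $T_{\rm SG}$? If the anisotropy is strong, $\chi\to\infty$ and $g_\dg\to g_\dg^*$ at $T_{\rm SG}$, then (I) gives $g\to9g_\dg^*-8$. This value is negative unless $g_\dg^*\ge8/9$. For orientation, the numerical estimate for the Ising SG in $d=4$ is $g_\dg^*\approx0.45$ \cite{MZ}. If Ising universality holds, which we do not prove, the curves $g(L,T)$ should meet near $-4$. Equation (\ref{relation}) also shows that, when $\chi\to\infty$, $g$ diverges to $-\infty$ if and only if $g_\dg$ does. The signature of a Potts-like transition must therefore be sought in $g_\dg$.

The order-parameter fluctuations studied in Ref.~\cite{SM} behave differently. They are
\begin{equation}
A=\frac{[\langle Q^2\rangle^2]}{[\langle Q^2\rangle]^2}-1,\qquad G=\frac{A}{U-1}.
\end{equation}
Let $A_\dg$ and $G_\dg$ be the same quantities for $q_\dg$. The triangle inequality for the sample-to-sample standard deviation, together with Eq.~(\ref{perp}), gives
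\begin{equation}
\big|\sqrt A\,\chi-\sqrt{A_\dg}\,\chi_\dg\big|\le\sqrt3\,m^{3/2}.
\end{equation}
Thus $A-A_\dg\to0$ and $G-G_\dg\to0$ whenever $\chi\to\infty$ with $U_\dg$ bounded and bounded away from 1. Unlike $g$, these quantities are neither shifted nor rescaled. As for the distribution of $Q$, we have
\begin{equation}
0\le Q-\frac{|q_\dg|}3\le\frac{|X^\perp|}{\sqrt3N},
\end{equation}
and the mean square of the right-hand side is at most $m/(3N)$. Hence $Q$ and $|q_\dg|/3$ have the same limiting distributions. A peak of the distribution of $Q$ can keep a finite weight for $L\to\infty$ only if it is also present for the diagonal overlap.

We turn to the case of weak anisotropy, and to model 1. The latter does not satisfy Eq.~(\ref{strong}) for any $D$, because a rotation at one end of a bond takes $K_{ij}$ out of the support of $\mu$. The bound (II) still applies, and gives the following.

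\medskip\noindent
\textbf{(V)} \emph{Let $T$ be a finite paramagnetic temperature. In model 1, for every $D>0$,}
\begin{equation}
\limsup_{L\to\infty}g(L,T)\le-\frac98\Big(\frac{W_0}{\limsup_{L\to\infty}\chi}\Big)^2<0,
\qquad W_0=\frac{4d\,\gamma^4D^2}{243\,T^2},
\end{equation}
\emph{where $\gamma=\exp\{-4d(J+2D)/T\}$. In model 3, for every $\epsilon>0$,}
\begin{equation}
\limsup_{L\to\infty}g(L,T)\le-\frac{8\kappa^2}{81}\Big(1-\frac1{\chi(\infty,T)}\Big)^2,
\qquad\kappa=e^{-8d/\epsilon^2}.
\end{equation}
\emph{In model 3, therefore, $g$ stays below a negative constant even as $\chi(\infty,T)$ diverges.}

\medskip\noindent
\emph{Proof.} In model 1 the local field is at most $2d(J+2D)$. Given all other spins, each spin thus has a density of at least $\gamma$ with respect to the uniform probability measure. Let $j$ be a neighbor of the origin, and let $b=S_0^xS_j^y+S_0^yS_j^x$ be the variable conjugate to $u=D_{0j}^{xy}$. Conditioning on all spins except $\bm S_0$, we get
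\begin{equation}
\langle b^2\rangle-\langle b\rangle^2\ge\frac\gamma3\big\langle(S_j^x)^2+(S_j^y)^2\big\rangle\ge\frac{2\gamma^2}9 .
\end{equation}
Hence $\partial\langle b\rangle/\partial u\ge2\gamma^2/(9T)$. A function of $u$ whose slope is at least $s>0$ has variance at least $s^2D^2/3$. Therefore $[\langle b\rangle^2]\ge4\gamma^4D^2/(243T^2)$. Since $|C_j^\perp|^2\ge\langle b\rangle^2/2$, the $2d$ neighbors give $W\ge W_0$. Equation (\ref{para}) implies that $\chi$ is bounded as $L\to\infty$, and Eq.~(\ref{gDelta}) gives the claim.

In model 3, replace $K_{0k}$ by $RK_{0k}$ on the $2d$ bonds at the origin, with $R\in SO(3)$. This replaces $C_j$ by $RC_j$ for $j\ne0$. Since the trace of a rotation lies in $[-1,3]$, the density of the couplings changes by a factor between $\kappa$ and $1/\kappa$. Hence $[|C_j^\perp|^2]\ge\kappa[|(RC_j)^\perp|^2]$. The Haar average of $(\tr RC_j)^2$ is $|C_j|^2/3$, so that of $|(RC_j)^\perp|^2$ is $\frac89|C_j|^2$. Using $(\tr C_j)^2\le3|C_j|^2$ and $\tr C_0=1$, we obtain $W\ge8\kappa(\chi-1)/27$. Thus $\Delta\ge\kappa(1-1/\chi)/9$, and Eq.~(\ref{gDelta}) again gives the claim. \hfill$\square$

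\medskip
Some questions are left open. We have not proved that $T_{\rm SG}>0$ in $d=4$, nor have we determined the nature of the ordered phase. For model 1 we expect $\Delta\to1$ at a continuous transition, which by Eq.~(\ref{gDelta}) would again give a depth of at least 8, but we have proved only the strict negativity in (V). For the isotropic model, our results give only $\limsup_{L\to\infty}g\le0$ in the paramagnetic phase.

In summary, we proved that a strong random anisotropy leaves only the trace of the overlap as a possible critical variable of the nearest-neighbor Heisenberg SG model, at all temperatures and in all dimensions $d\ge2$. The nine-component Binder parameter then reduces to $9g_\dg-8$, and a diverging paramagnetic susceptibility forces a dip to $-8$ or below. The value $-8$ is approached in a model whose Gibbs state is unique at every positive temperature. In the $\pm J$ model with a pseudo-dipolar anisotropy, $g$ is already negative throughout the paramagnetic phase. A negative dip that deepens with the size thus cannot by itself establish a one-step RSB-like state.

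\end{document}
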